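# Exact Criteria and Optimal Bounds for Interpolation in Arrays with MaxDiff and Ranges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghilardi, Gianola and Kapur proved that arrays with maxdiff have quantifier-free interpolation when the index theory amalgamates strongly. We determine exactly which universal theories of indexes and elements give plain interpolation, and which give general interpolation. Over a strongly amalgamable theory, a problem with $m$ shared arrays and at most $w$ write positions on each side has an interpolant with $\binom{m+1}{2}(w+1)$ diff terms, nested $w+1$ deep. With if-then-else, $m(w+1)$ diff terms suffice. All three numbers are optimal. We then extend the theorem to a language that compares and copies ranges and searches for the previous or next difference. Here too we give exact criteria. A piercing theorem for unions of intervals shows that linear integer and real arithmetic satisfy them, and that polynomially many searches of linear depth suffice.

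## 1 Introduction

A model checker that has refuted an error trace can cut the trace in two and ask for an interpolant: a formula over the shared variables that follows from the first half and contradicts the second [12]. Interpolants are used to build invariants. They are most useful when quantifier-free, because they are fed back to a solver.

For McCarthy's arrays with extensionality, quantifier-free interpolants need not exist [11]. They do exist once the language has a function $\mathtt{diff}$ that returns an index where two arrays differ [4,9,15]. Ghilardi, Gianola and Kapur [7] let $\mathtt{diff}$ return the *greatest* such index. Their main theorem states that the resulting theory $\mathcal{ARD}(T)$ has quantifier-free interpolation if the theory $T$ of ordered indexes is universal, stably infinite, strongly amalgamable and has decidable satisfiability. Their algorithm keeps adding iterated diffs and instances at ever larger terms. They bound it for pure linear orders and leave richer index theories as their main open problem.

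The closest later work, by the same authors with Naso [8], concerns contiguous arrays with a length. Under the same hypotheses, it gives a polynomial reduction of plain interpolation to interpolation in the index theory with free functions. It also proves general interpolation once constant arrays are added. Raya and Ringeissen [14] treat pointwise constraints over unordered indexes. On the negative side, the array property fragment [3], which can express equality on a range, is not closed under interpolation [10].

We improve the theorem of [7] in three ways.

* **The exact hypothesis.** Let $T$ be any universal theory of ordered indexes and of elements. We characterize plain interpolation for $\mathcal{ARD}(T)$ by a property of $T$ strictly between amalgamation and strong amalgamation. We also show that $\mathcal{ARD}(T)$ has general interpolation iff $T$ does (Theorem 2).
* **The exact bounds.** We find the worst-case number and nesting depth of the diff terms in an interpolant (Theorems 3 and 4). This gives an optimal answer to the problem of [7]. The lower bounds apply to all interpolants, however they are computed. The reduction follows the scheme of [8], for which we claim no novelty. The new parts are the lower bounds and a version whose number of instantiation points is linear in the number of shared arrays.
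* **Ranges.** We add operations $\mathtt{prev}$, $\mathtt{next}$ and $\mathtt{cut}$, which express equality and copying on arbitrary intervals. The hypotheses of [7] are then no longer sufficient, and we find the exact ones (Theorem 5). They hold for the usual index theories (Theorem 6), with polynomially many searches in the arithmetical cases (Theorem 7). We know of no earlier quantifier-free interpolation theorem for range equalities.

To see why ranges matter, consider the loop `while I<N do b[I]:=a[I]; I:=I+1`, started at $I=0$. It maintains that $a$ and $b$ agree *below* $I$. No quantifier-free formula of $\mathcal{ARD}$ says this (Remark 1). In the extended language it is the atom $\mathtt{prev}(a,b,I)=I$.

Sections 2 and 3 fix the background and the theories. Sections 4 and 5 supply the tools. Section 6 proves the criteria for maxdiff, and Sections 7 and 8 prove the bounds. Sections 9 and 10 treat ranges, and Section 11 lists what remains open.

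## 2 Formal Preliminaries

We work in many-sorted first-order logic with equality, and write $\Delta(\mathcal M)$ for the diagram of $\mathcal M$.

*Interpolation properties.* Let $A,B$ be quantifier-free, with $A\wedge B$ unsatisfiable modulo a theory. An *interpolant* is a quantifier-free $\theta$ in the common variables such that $A$ entails $\theta$ and $\theta\wedge B$ is unsatisfiable. The theory has *plain interpolation* if interpolants always exist. It has *general interpolation* if this remains true when $A,B$ may contain free function and predicate symbols, of which $\theta$ may use only the common ones.

*Amalgamation.* A *triple* consists of models $\mathcal M_1,\mathcal M_2$ with a common submodel $\mathcal N$. An *amalgam* is a model into which $\mathcal M_1,\mathcal M_2$ embed by maps that agree on $\mathcal N$. We regard these maps as inclusions. The amalgam is *strong* if in it $\mathcal M_1\cap\mathcal M_2=\mathcal N$.

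**Theorem 1 ([2,5]).** *A universal theory has plain interpolation iff every triple has an amalgam. It has general interpolation iff every triple has a strong amalgam.*

*Measuring formulae.* Formulae are DAGs, so equal subterms count once. Where stated, we allow *conditional terms* $\mathtt{ite}(\varphi,s,t)$ with $\varphi$ quantifier-free. A formula without them is *pure*. The *depth* of an expression is the maximal nesting of the *search* symbols $\mathtt{diff},\mathtt{prev},\mathtt{next}$ introduced below. Conditionals can be eliminated by case distinctions without increasing depth.

## 3 Arrays with MaxDiff

**Definition 1.** A *base theory* is a universal theory $T$ with distinct sorts $\mathtt{INDEX}$ and $\mathtt{ELEM}$, and possibly others. It has a constant of each sort, including an index $0$ and an element $\bot$, and a relation $\le$ that linearly orders the indexes.

"Element" always means a member of sort $\mathtt{ELEM}$. An index theory in the sense of [7] becomes a strongly amalgamable base theory when we add an element sort whose only symbol is $\bot$. We read in this way:

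* $TO$, the theory of linear orders with $0$;
* $\mathcal{IDL}$, the ordered integers with $0$, successor and predecessor;
* $\mathcal{LIA}$ and $\mathcal{LRA}$, the ordered integers and reals with $0,1,+,-$ and division by each positive integer.

The theory $\mathcal{ARD}(T)$ of [7] adds a sort $\mathtt{ARRAY}$ and symbols $rd,wr,\mathtt{diff},\varepsilon$. Writing $a(h)$ for $rd(a,h)$, its new axioms are

$$
\begin{gathered}
i\ge0\to wr(a,i,e)(i)=e,\qquad h\ne i\to wr(a,i,e)(h)=a(h),\\
a\ne b\to a(\mathtt{diff}(a,b))\ne b(\mathtt{diff}(a,b)),\qquad h>\mathtt{diff}(a,b)\to a(h)=b(h),\\
\mathtt{diff}(a,a)=0,\qquad h<0\to a(h)=\bot,\qquad \varepsilon(h)=\bot .
\end{gathered}
$$

An array is thus determined by its entries. A *difference* of $a,b$ is an index $h$ with $a(h)\ne b(h)$. Following [7,15], put $b_1=b$ and
$$\mathtt{diff}_r(a,b)=\mathtt{diff}(a,b_r),\qquad b_{r+1}=wr\bigl(b_r,\mathtt{diff}_r(a,b),a(\mathtt{diff}_r(a,b))\bigr).$$
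Then $\mathtt{diff}_r(a,b)$ is the $r$-th greatest difference, or $0$ if there are fewer than $r$.

The theory $\mathcal{ARR}(T)$ of *arrays with ranges* has three more operations. The index $\mathtt{prev}(a,b,i)$ is the greatest difference below $i$, and $\mathtt{next}(a,b,i)$ is the least difference above $i$. Each returns $i$ if there is no difference on that side. The array $\mathtt{cut}(b,b',i)$ agrees with $b$ up to $i$ and with $b'$ above $i$.

Each atom below is equivalent to the assertion that its clause holds for all $h$. For the last three atoms, the implications from atom to clause are the axioms of the new operations, so $\mathcal{ARR}(T)$ is universal.

| Atom | Clause |
|---|---|
| $a=wr(b,i,e)$ | $(h=i\ge0\to a(h)=e)\wedge(h\ne i\to a(h)=b(h))$ |
| $i=\mathtt{diff}(a,b)$ | $i\ge0\wedge(h=i>0\to a(h)\ne b(h))\wedge(h>i\to a(h)=b(h))$ |
| $j=\mathtt{prev}(a,b,i)$ | $j\le i\wedge(h=j<i\to a(h)\ne b(h))\wedge(h<i\wedge(j<h\vee j=i)\to a(h)=b(h))$ |
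| $j=\mathtt{next}(a,b,i)$ | $j\ge i\wedge(h=j>i\to a(h)\ne b(h))\wedge(h>i\wedge(j>h\vee j=i)\to a(h)=b(h))$ |
| $a=\mathtt{cut}(b,b',i)$ | $(h\le i\to a(h)=b(h))\wedge(h>i\to a(h)=b'(h))$ |

We write $T^+$ for either array theory. *Base* terms and variables are those of a sort of $T$. For a model $\mathcal I$ of $T$, the functions that are $\bot$ except at finitely many nonnegative indexes form a model $\mathrm{Fin}(\mathcal I)$ of $T^+$. If $\mathcal J\subseteq\mathcal I$, extension by $\bot$ gives $\mathrm{Fin}(\mathcal J)\subseteq\mathrm{Fin}(\mathcal I)$.

### 3.1 Our roadmap

**The algorithm.** A solution of a formula is described by a finite table. Two tables can be glued unless one records a difference where the other requires equality. For maxdiff, a required equality persists upwards except at write positions, so the top $w+1$ differences reveal every conflict. For ranges, a conflict can hide in an interval containing no common term. We then use a piercing theorem to find new starting points for searches.

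**The proof.** Gluing and compactness give amalgamation. For necessity and for the lower bounds, we take a supposed interpolant and change array cells that its terms never reach.

## 4 Satisfiability

A formula $A$ is *flat* if it has the form $A_1\wedge A_2$, where:

* $A_1$ is a conjunction of atoms of the five kinds above, with variables as arguments;
* $A_2$ is quantifier-free, and arrays occur in it only in terms $rd(a,i)$ with $a,i$ variables.

We count $\varepsilon$ as an array variable present in every formula. To flatten a formula, replace array equations $a=b$ by $\mathtt{diff}(a,b)=0\wedge a(0)=b(0)$, and name all subterms by fresh variables. This does not change the interpolants. It also preserves the number $w(A)$ of *write positions*, the distinct terms occurring as second argument of $wr$.

Let $I_A$ consist of $0$ and the index variables of a flat $A$. Their values are the *$A$-points*. Let $\mathrm{Col}_A(h)$ be the conjunction of the clauses of the atoms in $A_1$, of $\varepsilon(h)=\bot$, and of $h<0\to a(h)=\bot$ for all arrays $a$ of $A$.

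A *table* for $A$ in a model $\mathcal I$ of $T$ consists of values for the base variables, a finite set $P$ containing the $A$-points, and entries $a(h)$ for $h\in P$. These must satisfy $A_2$ and every $\mathrm{Col}_A(h)$ with $h\in P$.

Suppose $h$ is not an $A$-point. Let $\sim^A_h$ be the equivalence relation on the arrays of $A$ generated by those equations $a(h)=b(h)$ of $\mathrm{Col}_A(h)$ whose guards are true. This is a variant of weak equivalence [6]. It depends only on the position of $h$ among the $A$-points. Apart from conjuncts without $h$, which hold in every table, $\mathrm{Col}_A(h)$ says just three things: equivalent arrays agree at $h$, $\varepsilon(h)=\bot$, and all entries are $\bot$ if $h<0$.

Hence a table extended by $\bot$ is a solution of $A$ in $\mathrm{Fin}(\mathcal I)$. Conversely, a solution in any model of $T^+$ restricts to a table on any finite set containing the $A$-points. The existence of a table on the $A$-points is expressed by an existential formula of $T$. So, as in [3,7], satisfiability in $T^+$ reduces to satisfiability in $T$.

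Consider tables in $\mathcal I$ for $A$ on $P$ and for $B$ on $Q$, with the same values for the common base variables. They are *compatible* if, for all common arrays $c,c'$:

* **(G1)** both tables give $c$ the same entries on $P\cap Q$;
* **(G2)** if $h\in P\setminus Q$ and $c\sim^B_hc'$, then $c(h)=c'(h)$ in the table for $A$; and symmetrically for $h\in Q\setminus P$.

**Lemma 1.** *Compatible tables extend to a solution of $A\wedge B$ in $\mathrm{Fin}(\mathcal I)$ whose arrays are $\bot$ outside $P\cup Q$.*

*Proof.* For $h\in P\setminus Q$ and an array $b$ of $B$, put $b(h)=c(h)$ if $b\sim_h^Bc$ for a common $c$, and put $b(h)=\bot$ otherwise. This is well defined by (G2). It satisfies $\mathrm{Col}_B(h)$, because $\varepsilon$ is common and common entries at negative indexes are $\bot$. Treat $Q\setminus P$ symmetrically. By (G1), the two resulting tables on $P\cup Q$ agree on the common arrays. Extend them by $\bot$. ⊣

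**Lemma 2.** *Take a table for a flat $\mathcal{ARD}(T)$-formula $B$. As $h$ increases through indexes that are not $B$-points, $\sim^B_h$ can only become coarser. If $c\sim_h^Bc'$, the table has at most $w(B)$ differences of $c,c'$ above $h$.*

*Proof.* The generating equations have guards $h\ne i$, with $i$ a write position, or $h>i$. A guard true at $h$ is therefore true at every $k>h$ that is not the value of a write position. ⊣

## 5 Embeddings

We first lift amalgams from $T$ to $T^+$. Fix a triple $\mathcal N\subseteq\mathcal M_1,\mathcal M_2$ of models of $T^+$ and an amalgam $\mathcal I$ of their base reducts. Use the members of these structures as variables naming themselves. Only arrays of $\mathcal N$ can be common. A *fragment* of $\mathcal M_i$ is a flat formula in these variables that is true in $\mathcal M_i$. Every finite part of $\Delta(\mathcal M_i)$ follows from a fragment, obtained by naming each subterm by its value.

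**Lemma 3.** *Suppose that for all fragments $A$ of $\mathcal M_1$ and $B$ of $\mathcal M_2$, the two models restrict to compatible tables on some finite $P\subseteq\mathcal M_1$ and $Q\subseteq\mathcal M_2$. Then the triple has an amalgam. If $\mathcal I$ is strong, it has a strong amalgam.*

*Proof.* By Lemma 1, every finite part of
$$\Gamma=T^+\cup\Delta(\mathcal I)\cup\Delta(\mathcal M_1)\cup\Delta(\mathcal M_2)$$
is satisfiable in $\mathrm{Fin}(\mathcal I)$. A model of $\Gamma$ is an amalgam.

Now let $\mathcal I$ be strong. Call an array $a\in\mathcal M_1$ *coded* if it is generated by $\mathcal N$ together with the values $t(a)$ of base terms with parameters in $\mathcal N$. If a coded $a$ equals some $b\in\mathcal M_2$ in a model of $\Gamma$, then all $t(a)=t(b)$ lie in $\mathcal N$, and so $a\in\mathcal N$. It therefore suffices to show that $\Gamma$ remains consistent when we add $a\ne b$ for all uncoded $a\in\mathcal M_1$ and all arrays $b\in\mathcal M_2$.

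Take finitely many such disequations and fragments $A,B$ in which their arrays occur. For each of the uncoded $a$, let $H_a$ be the set of positive $h\in\mathcal M_1$, other than $A$-points, such that the $\sim^A_h$-class of $a$ contains no array of $\mathcal N$. We claim that $H_a$ is infinite.

Otherwise list $H_a$ and the nonnegative $A$-points as $0=h_1<\dots<h_s$, and put $h_{s+1}=\infty$. On each nonempty interval $(h_j,h_{j+1})$ of $\mathcal M_1$, the relation $\sim^A_h$ is constant and links $a$ to some $c_j\in\mathcal N$. Thus $a$ agrees with $c_j$ there. For empty intervals any $c_j\in\mathcal N$ will do.

* In $\mathcal{ARD}(T)$, Lemma 2 lets us take all $c_j$ equal to a single $c$. Then $a$ is obtained from $c$ by writing $a(k)$ at finitely many indexes $k=\mathtt{diff}_r(a,c)$.
* In $\mathcal{ARR}(T)$, put $u_{s+1}=\infty$. For $j=s,\dots,1$, let $u_j$ be the greatest difference of $a,c_j$ below $u_{j+1}$, or $0$ if there is none. Inductively, $u_j$ has the form $t(a)$ and $0\le u_j\le h_j$. So $u_1=0$, and $a$ agrees with $c_j$ on $(u_j,u_{j+1})$. Hence $a$ is built from the $c_j,u_j,a(u_j)$ by $\mathtt{cut}$ and $wr$.

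In both cases $a$ is coded, a contradiction. This proves the claim.

Take the solution given by Lemma 1, and choose distinct $z_a\in H_a\setminus(P\cup Q)$. There is an element $e\ne\bot$, since $a\ne\varepsilon$. Write $e$ at $z_a$ in all arrays of the $\sim^A_{z_a}$-class of $a$. This preserves $A$ and changes no array of $B$. Now $a(z_a)=e\ne\bot=b(z_a)$ for every array $b$ of $B$. ⊣

The next lemma describes what a formula can see outside a substructure. Indistinguishability arguments of a related kind are used in [10].

Let $\mathcal J\subseteq\mathcal I$ be models of $T$. Let $\theta$ be a quantifier-free $\mathcal{ARD}(T)$-formula, conditionals allowed, with arrays $c_0=\varepsilon,c_1,\dots,c_m$ and at most $L$ subterms headed by $wr$. Let $\alpha$ be an assignment in $\mathrm{Fin}(\mathcal I)$ such that:

* all base variables and all array entries have values in $\mathcal J$;
* any two of $c_0,\dots,c_m$ have more than $L$ differences in $\mathcal J$.

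Obtain $\alpha'$ by *erasing*, that is setting to $\bot$, all cells at indexes outside $\mathcal J$. A diff subterm *escapes* if its value under $\alpha$ is outside $\mathcal J$.

**Lemma 4.** *(a) If no subterm escapes, $\theta$ has the same truth value under $\alpha$ and $\alpha'$.*

*(b) Let $\mathtt{diff}(s,t)$ be an innermost escaping subterm, with value $z$. Then, for some $p\ne q$, the index $z$ is the greatest difference of $c_p,c_q$ outside $\mathcal J$, and $c_p,c_q$ have at most $L$ differences above $z$. If $\theta$ is pure, $c_p,c_q$ are the arrays from which the chains of writes $s,t$ start.*

*Proof.* For subexpressions containing no escaping subterm, we prove simultaneously:

* a base term has the same value under $\alpha$ and $\alpha'$, and this value is in $\mathcal J$;
* an array term denotes, under both, the result of the same writes on the same variable $c_p$, with arguments in $\mathcal J$;
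* a formula has the same truth value under both.

Only diff terms and array equations need comment. The differences of two such array terms under $\alpha'$ are their differences under $\alpha$ that lie in $\mathcal J$. So a diff term that does not escape keeps its value. If the two sides of an equation start from the same $c_p$, all their differences lie in $\mathcal J$. If they start from different ones, they have a difference in $\mathcal J$, because at most $L$ indexes are written. Either way the equation keeps its truth value. This proves (a).

In (b), the induction applies to $s$ and $t$. Let them start from $c_p$ and $c_q$. The index $z$ is not written, so it is a difference of $c_p,c_q$. Every greater difference of $c_p,c_q$ must be one of the at most $L$ written indexes, and these lie in $\mathcal J$. ⊣

## 6 Amalgamation

**Definition 2.** Consider a triple of models of $T$. An index $x\in\mathcal M_i\setminus\mathcal N$ is *deep* if $x>0$, infinitely many indexes of $\mathcal N$ lie above $x$, and $\mathcal N$ has an element other than $\bot$. An amalgam is *deeply strong* if no deep index lies in $\mathcal M_1\cap\mathcal M_2$.

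**Theorem 2.** *Let $T$ be any base theory.*

1. *$\mathcal{ARD}(T)$ has plain interpolation iff every triple of models of $T$ has a deeply strong amalgam.*
2. *$\mathcal{ARD}(T)$ has general interpolation iff $T$ is strongly amalgamable.*

*Proof. Sufficiency.* Take a triple of models of $\mathcal{ARD}(T)$ and a deeply strong amalgam of their base reducts. We verify the hypothesis of Lemma 3. By Theorem 1, this gives both parts.

Given fragments $A,B$, put $d=1+\max(w(A),w(B))$. Let $K\subseteq\mathcal N$ consist of the $\mathtt{diff}_r(c,c')$ with $r\le d$ and $c,c'$ common. Let $P$ consist of $K$ and the $A$-points, and $Q$ of $K$ and the $B$-points.

(G1) is clear at indexes of $\mathcal N$. Suppose $c\in\mathcal N$ has $c(h)\ne\bot$ at some $h\in\mathcal M_i\setminus\mathcal N$. Then $h>0$, and $h$ is none of the indexes $\mathtt{diff}_r(c,\varepsilon)\in\mathcal N$, $r\ge1$. These are therefore distinct and above $h$, and $c$ is not $\bot$ at them. So $h$ is deep. Hence at an index of $(P\cap Q)\setminus\mathcal N$, both tables give every common array the entry $\bot$.

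For (G2), let $h\in P\setminus Q$ be a difference of $c,c'$. Since $h\notin K$, these arrays have $d$ differences in $K$ above $h$. The table for $B$ also records them, so $c\not\sim^B_hc'$ by Lemma 2. The other half is symmetric.

*Necessity.* An amalgam of $\mathrm{Fin}(\mathcal N)\subseteq\mathrm{Fin}(\mathcal M_1),\mathrm{Fin}(\mathcal M_2)$ yields an amalgam of $\mathcal N\subseteq\mathcal M_1,\mathcal M_2$, and a strong one yields a strong one. This finishes part 2. It also shows that $T$ has amalgams if $\mathcal{ARD}(T)$ has plain interpolation.

Assume plain interpolation, and suppose some triple has no deeply strong amalgam. By compactness there are finite conjunctions $\delta_i$ from $\Delta(\mathcal M_i)$, and finite sets $X\subseteq\mathcal M_1$, $Y\subseteq\mathcal M_2$ of deep indexes, such that $\delta_1\wedge\delta_2$ entails $X\cap Y\ne\emptyset$. Both sets are nonempty because an amalgam exists. The formulae
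$$A=\delta_1\wedge\bigwedge_{x\in X}c(x)\ne\bot,\qquad B=\delta_2\wedge\bigwedge_{y\in Y}c(y)=\bot$$
are jointly unsatisfiable. Let $\theta$ be an interpolant with $L$ write subterms. Its variables are $c$ and names from $\mathcal N$.

Choose $e\ne\bot$ in $\mathcal N$ and a set $S\subseteq\mathcal N$ of $L+1$ indexes above $X$. In $\mathrm{Fin}(\mathcal M_1)$, let $c$ be $e$ on $S\cup X$ and $\bot$ elsewhere. Then $A$ holds, and so does $\theta$. Apply Lemma 4 with $\mathcal J=\mathcal N$. By (b) no subterm escapes, so by (a) $\theta$ still holds after $X$ is erased. The resulting array lies in $\mathrm{Fin}(\mathcal N)$. It therefore satisfies both $\theta$ and $B$ in $\mathrm{Fin}(\mathcal M_2)$, a contradiction. ⊣

*Example 1.* The condition in part 1 lies strictly between amalgamation and strong amalgamation.

Add to $TO$ a predicate with the axiom $\mathit{Max}(x)\to y\le x$. An amalgam must identify two new indexes satisfying $\mathit{Max}$, and need identify nothing else. Such indexes are not deep. So the array theory has plain but not general interpolation.

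Next take the universal theory of $(\mathbb Z,\le,0)$ with *relations* $y=x+k$, for $k\ge1$. It has amalgams, since this structure eliminates quantifiers. Over $2\mathbb Z$, with two elements, every amalgam of two copies of $\mathbb Z$ identifies the copies of the deep index $1$. So the array theory lacks plain interpolation. ⊣

Part 2 can be iterated, because $\mathcal{ARD}(T)$ is itself a base theory with arrays as elements and $\varepsilon$ as $\bot$. General interpolation thus extends to arrays of any fixed dimension.

## 7 An interpolation algorithm

Let $A,B$ be flat and jointly $\mathcal{ARD}(T)$-unsatisfiable. Let their common arrays be $c_0=\varepsilon,c_1,\dots,c_m$. Put $w=\max(w(A),w(B))$ and $d=w+1$.

A *cover* is a list of index terms in the common arrays whose values always include the $d$ greatest differences of each pair $c_p,c_q$, or all their differences if there are fewer. The terms $\mathtt{diff}_r(c_p,c_q)$, with $p<q$ and $r\le d$, form a pure cover. It has $\binom{m+1}2d$ diff subterms and depth $d$. Conditionals give a shorter cover, by the search procedure of PATRICIA tries [13].

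**Lemma 5.** *There is a cover with conditionals that has length $md$, at most $md$ diff subterms, and size polynomial in $m$ and $d$.*

*Proof.* Given arrays $a_0,\dots,a_m$, we define $k_1,\dots,k_m$ so that $k_1,\dots,k_p$ include the greatest difference of any two unequal arrays among $a_0,\dots,a_p$.

For $j<p$, let $\eta_j$ be the greatest of $k_1,\dots,k_{p-1}$ at which $a_p$ and $a_j$ differ, or $-\infty$ if there is none. Choose the first $j$ minimizing $\eta_j$, and put $k_p=\mathtt{diff}(a_p,a_j)$. The second argument is a conditional using only reads and comparisons at $k_1,\dots,k_{p-1}$. So this step adds one diff subterm.

Let $t<p$ and $a_t\ne a_p$. Suppose $u=\mathtt{diff}(a_p,a_t)$ is not among $k_1,\dots,k_{p-1}$. Then $\eta_j\le\eta_t<u$, so $a_j$ and $a_t$ agree at every $k_s\ge u$ with $s<p$. By induction their greatest difference, if any, is among $k_1,\dots,k_{p-1}$, and hence is below $u$. It follows that $k_p=u$.

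Run this construction $d$ times. In each round, let $a_p$ be $c_p$ overwritten by $\bot$ at all indexes produced in earlier rounds. By induction, the first $r$ rounds produce the $r$ greatest differences of every pair. ⊣

Fix either cover, and let $K$ be a list of fresh variables, one for each of its terms. Let $\mathrm{Cov}(h)$ say, for all $p<q$:

> if $c_p(h)\ne c_q(h)$, then either $h$ equals a member of $K$, or at least $d$ distinct values of $K$ are differences of $c_p,c_q$ above $h$.

This counting condition has a quantifier-free DAG of polynomial size.

**Algorithm.**

1. Form $A^*=A_2\wedge\bigwedge_{h\in I_A\cup K}\bigl(\mathrm{Col}_A(h)\wedge\mathrm{Cov}(h)\bigr)$, and likewise $B^*$. Read the arrays as free unary function symbols.
2. Obtain a general interpolant of $(A^*,B^*)$ modulo $T$.
3. Replace the variables $K$ by the terms of the cover, and function applications by reads.

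**Theorem 3.** *Let $T$ be strongly amalgamable. The algorithm returns an interpolant of $(A,B)$ after one call, of polynomial size, to general interpolation in $T$. With the pure cover, the result has at most $\binom{m+1}2(w+1)$ diff subterms and depth at most $w+1$. With the cover of Lemma 5, it has at most $m(w+1)$ diff subterms.*

*Proof.* A model of $A^*\wedge B^*$ would give tables on the values $P$ of $I_A\cup K$ and $Q$ of $I_B\cup K$. (G1) holds because the common arrays are common function symbols. If $h\in P\setminus Q$ is a difference of $c_p,c_q$, then $\mathrm{Cov}(h)$ gives $d>w(B)$ differences above $h$ in the table for $B$. Lemma 2 and symmetry give (G2). By Lemma 1, $A\wedge B$ would be satisfiable.

So $A^*\wedge B^*$ is unsatisfiable, and Step 2 succeeds by Theorem 1. After the substitution in Step 3, $A$ entails $A^*$ and $B$ entails $B^*$, by the definition of a cover. The result is therefore an interpolant. All its diff subterms come from the cover. ⊣

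## 8 The bounds are exact

**Theorem 4.** *Let $T$ be a base theory that has a model with infinitely many positive indexes and an element $e\ne\bot$. For all $m\ge1$ and $w\ge0$, there is an $\mathcal{ARD}(T)$-unsatisfiable pair with $m$ common arrays besides $\varepsilon$ and $w$ write subterms such that:*

1. *every interpolant, even with conditionals, has at least $m(w+1)$ diff subterms;*
2. *every pure interpolant has at least $\binom{m+1}2(w+1)$ diff subterms;*
3. *every interpolant, even with conditionals, has depth at least $w+1$.*

*Proof.* Put $d=w+1$ and $c_0=\varepsilon$. With $0\le p<q\le m$, define
$$
\begin{aligned}
A&=\bigvee_{p<q}\Bigl(a=c_p\ \wedge\ \mathtt{diff}\bigl(wr(\cdots wr(a,j_1,e_1)\cdots,j_w,e_w),\,c_q\bigr)\le i\Bigr),\\
B&=\bigwedge_{p<q}\Bigl(i<y_1^{pq}<\dots<y_d^{pq}\ \wedge\ \bigwedge_{r\le d}c_p(y_r^{pq})\ne c_q(y_r^{pq})\Bigr).
\end{aligned}
$$
The formula $A$ forces $i\ge0$. For $i\ge0$, its local variables can be chosen to satisfy it iff some pair $c_p,c_q$ has at most $w$ differences above $i$. The same holds for $B$ iff no pair does. Every interpolant $\theta$ therefore defines this property for $i\ge0$. Let $\theta$ have $L$ write subterms.

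By Ramsey's theorem and compactness, $T$ has a model with an element $e\ne\bot$ and an increasing family $X=(x_t)_{t\in\mathbb Q}$ of positive indexes, order-indiscernible over $e$. For $Z\subseteq X$, let $\mathcal J_Z$ be generated by $e$ and $X\setminus Z$. It contains no member of $Z$: a term in $e$ and other members of $X$ that equals $x_t$ would equal $x_{t'}$ for all $t'$ near $t$.

Choose $i\in X$. All arrays below are $e$ on a finite subset of $X$, their support, and $\bot$ elsewhere. Let $U_0=\emptyset$, and let $U_1,\dots,U_m\subseteq X$ be disjoint sets of $L+1$ indexes below $i$. The support of $c_p$ below $i$ will always be $U_p$. Thus Lemma 4 applies to $\mathcal J_Z$ whenever $Z$ lies above $i$.

For part 1, choose disjoint sets $S_1,\dots,S_m\subseteq X$ of $d$ indexes above $i$, and give $c_p$ the support $U_p\cup S_p$. Then $\theta$ is false, and erasing any one $z\in\bigcup_pS_p$ makes it true. By Lemma 4 for $\mathcal J_{\{z\}}$, some diff subterm has value $z$. There are $md$ such values.

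For parts 2 and 3, fix $p<q$ and a set $S=\{z_1>\dots>z_d\}\subseteq X$ above $i$. For $s\ne0,q$, choose disjoint sets $V_s\subseteq X$ of $L+d$ indexes above $S$. Put $V_0=\emptyset$ and $V_q=V_p$. Give $c_s$ the support $U_s\cup V_s$, adding $S$ when $s=q$. The differences of $c_p,c_q$ above $i$ are exactly $S$. Every other pair has at least $L+d$ differences above $S$. So $\theta$ is false.

Erasing $Z_r=\{z_r,\dots,z_d\}$ makes $\theta$ true. By Lemma 4(a), some subterm escapes from $\mathcal J_{Z_r}$. By (b), every innermost such subterm belongs to the pair $\{p,q\}$ and has value $z_r$. Thus this pair has at least $d$ diff subterms. In a pure formula the pair of a subterm is fixed by its syntax, so these counts add up to give part 2.

Finally, a diff subterm with value $z_{r+1}$ escapes from $\mathcal J_{Z_r}$. It therefore properly contains one with value $z_r$. Starting from $z_d$, we get a chain of $d$ nested diff terms. ⊣

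*Remark 1.* In the same model, let $c$ have $L+1$ support points above $i$ and one, $z$, below $i$. By Lemma 4, erasing $z$ does not change the truth of any formula in $c,i$ with at most $L$ writes. So agreement below $i$ has no quantifier-free definition in $\mathcal{ARD}(T)$.

## 9 When searches are confined to a range

**Definition 3.** Let $\mathcal N$ be a model of $T$ with an element other than $\bot$. A *gap* is a partition of its indexes into nonempty sets $G^-<G^+$, where $0\in G^-$, $G^-$ has no maximum and $G^+$ has no minimum. A model whose only element is $\bot$ has no gaps. An index $x$ of an extension *fills* the gap if $G^-<x<G^+$.

An amalgam *separates gaps* if, for every gap of $\mathcal N$, the indexes of $\mathcal M_1$ filling it lie all strictly below, or all strictly above, the indexes of $\mathcal M_2$ filling it.

**Theorem 5.** *Let $T$ be any base theory.*

1. *$\mathcal{ARR}(T)$ has plain interpolation iff every triple of models of $T$ has an amalgam that separates gaps.*
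2. *$\mathcal{ARR}(T)$ has general interpolation iff every such triple has a strong amalgam that separates gaps.*

*Proof. Sufficiency.* Take a triple of models of $\mathcal{ARR}(T)$ and an amalgam of their base reducts that separates gaps. We use the following fact.

> $(\dagger)$ Let $c,c'\in\mathcal N$ have a difference $h\in\mathcal M_i\setminus\mathcal N$. For every index $k\in\mathcal N$, they have a difference in $\mathcal N$ strictly between $k$ and $h$. Moreover, $h$ fills a gap.

The required difference is $\mathtt{next}(c,c',k)$ or $\mathtt{prev}(c,c',k)$. The second assertion follows, since $c\ne c'$ and $0<h<\mathtt{diff}(c,c')$.

Apply Lemma 3, with $P$ the $A$-points and $Q$ the $B$-points. An index of $(P\cap Q)\setminus\mathcal N$ fills no gap, by separation. By $(\dagger)$, all common arrays are $\bot$ there in both models. This gives (G1).

For (G2), suppose $h\in P\setminus Q$ is a difference of $c,c'$ and $c\sim^B_hc'$. Let $J$ be the maximal interval around $h$ that contains no $B$-point. The arrays agree on $J\cap\mathcal M_2$, and hence on $J\cap\mathcal N$. So $h\notin\mathcal N$ and $\mathtt{diff}(c,c')\notin J$. Since $0<h<\mathtt{diff}(c,c')$, we have $J=(y,y')$ for $B$-points $y,y'$. By $(\dagger)$, $[y,y']$ contains no index of $\mathcal N$. Thus $y<h<y'$ all fill the same gap, contradicting separation. The other half of (G2) is symmetric.

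*Necessity in part 1.* Separation says that $x\le y\wedge y'\le x'$ fails whenever $x,x'\in\mathcal M_1$ and $y,y'\in\mathcal M_2$ fill the same gap. Suppose a triple has no such amalgam. Compactness gives finite conjunctions $\delta_i$ from $\Delta(\mathcal M_i)$, finitely many gaps $g$, and closed intervals $X_g,Y_g$ such that $\delta_1\wedge\delta_2$ entails that some $X_g$ meets $Y_g$. Here the endpoints of $X_g$ are in $\mathcal M_1$, those of $Y_g$ are in $\mathcal M_2$, and all of them fill $g$.

Let $A$ assert $\delta_1$ and, for each $g$, that $c\ne\bot$ at both ends of $X_g$ and $c'=\bot$ throughout $X_g$. Let $B$ assert $\delta_2$ and the same about $Y_g$, with $c,c'$ exchanged. Using $\mathtt{next}$, both formulae are quantifier-free. They are jointly unsatisfiable, since one of two meeting closed intervals contains an endpoint of the other. Suppose $\theta$ is an interpolant, written without array equations.

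A *state* consists of arrays $c,c'\in\mathrm{Fin}(\mathcal N)$ and, for each $g$, four *guards* in $\mathcal N$: indexes $0<l<l'$ below the gap and $u'<u$ above it. The *windows* $[l,u]$ must be disjoint. Within a window, $c$ differs from $\bot$ exactly at $l,u$, and $c'$ exactly at $l',u'$. Call $(l',u')$ the *core*. A *completion* is a pair of arrays in $\mathrm{Fin}(\mathcal M_1)$ or $\mathrm{Fin}(\mathcal M_2)$ that agrees with $c,c'$ outside the cores.

States exist by the definition of a gap. A state can also be *shrunk*: place new guards inside each core, so that the new windows avoid a given finite subset of $\mathcal N$. Every completion of the new state is a completion of the old one.

We process the base subterms of $\theta$ from the inside out, with the following invariant. Each processed term has the same value in all completions, this value is in $\mathcal N$, and it lies in no window.

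Consider the next term. Its array arguments are built by writes and cuts at indexes outside the windows. So each of them is fixed outside the cores, and coincides on each window with a fixed one of $c,c',\varepsilon$. Any two of these three arrays differ at a guard on each side of the core. A search starts outside the windows, or from the top in the case of $\mathtt{diff}$, and so it cannot end in a core. Its result is therefore in $\mathcal N$ and independent of the completion. The same is immediate for reads, variables and symbols of $T$. Shrinking the state restores the invariant.

At the end, $\theta$ has the same truth value in all completions. Making $c$ different from $\bot$ at the ends of the $X_g$ gives a completion that satisfies $A$. Doing so for $c'$ and the $Y_g$ gives one that satisfies $B$. This is a contradiction.

*Necessity in part 2.* If no amalgam is both strong and separating, compactness gives one further alternative: $D_1\cap D_2\ne\emptyset$, for finite sets $D_i\subseteq\mathcal M_i\setminus\mathcal N$. Take a free unary predicate $R$ on each base sort. Add to $A$ that $R$ holds on $D_1$, and to $B$ that it fails on $D_2$. Interpret $R$ as the complement of $\mathcal N$ in $\mathcal M_1$, and as empty in $\mathcal M_2$. It is false on $\mathcal N$ in both, so the preceding argument applies unchanged. ⊣

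*Example 2.* Add to $TO$ a downward closed predicate $D$. This is an index theory in the sense of [7]: to amalgamate strongly, put the new indexes satisfying $D$ first in each cut. Let $\mathcal N$ have two elements and indexes $\mathbb Q$, with $D$ true below $\sqrt2$. Let each $\mathcal M_i$ fill this gap with one index in $D$ and one outside $D$. No amalgam separates the gap. So $\mathcal{ARD}(T)$ has general interpolation, while $\mathcal{ARR}(T)$ lacks even plain interpolation. ⊣

## 10 When indexes are numbers

**Definition 4.** A base theory is *arithmetical* if it is the universal theory of a structure $\mathcal S$ such that:

* the indexes of $\mathcal S$ are $\mathbb Z$ or $\mathbb R$, with the usual order and zero;
* $\mathcal S$ eliminates quantifiers;
* for every formula $\psi(\bar z,\bar v)$, where $\bar z$ are index variables, there are conditional terms $\bar t(\bar v)$ with $\mathcal S\models\exists\bar z\,\psi\to\psi(\bar t(\bar v),\bar v)$.

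The theories $\mathcal{IDL}$, $\mathcal{LIA}$ and $\mathcal{LRA}$ are arithmetical, taking infinitely many elements in $\mathcal S$. Their index parts are universally axiomatized and eliminate quantifiers [5]. Herbrand's theorem therefore gives finitely many candidate witnesses, and conditionals select among them. These terms can be found effectively.

A *$d$-interval* is a union of at most $d$ compact real intervals. A set *pierces* a family if it meets every member. We use Alon's theorem [1, Theorem 1], which follows work of Gyárfás and Lehel, Tardos, and Kaiser: *a finite family of nonempty $d$-intervals with no $k+1$ pairwise disjoint members is pierced by $2d^2k$ points.*

**Lemma 6.** *Let $\mathcal F,\mathcal G$ be families of $d$-intervals such that each member of $\mathcal F$ meets each member of $\mathcal G$. Then $4d^3$ points pierce one of the two families. If all endpoints are integers, the points can be integers.*

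*Proof.* We may assume both families are nonempty, so that all members are nonempty. Suppose each family contains $k$ pairwise disjoint members. In each of the $k^2$ mixed pairs, a left endpoint of one member lies in the other. Each of the at most $2kd$ left endpoints serves at most one pair. Hence $k\le2d$.

So one family has no $2d+1$ pairwise disjoint members. By Alon's theorem, each of its finite subfamilies is pierced by $4d^3$ points. The tuples piercing a given member form a closed subset of the compact space $[-\infty,\infty]^{4d^3}$, so one tuple pierces them all. Replace infinite coordinates by $0$, and round down in the integer case. ⊣

**Theorem 6.** *$\mathcal{ARR}(T)$ has general interpolation for $T=TO,\ \mathcal{IDL},\ \mathcal{LIA},\ \mathcal{LRA}$.*

*Proof.* Given a triple, amalgamate the elements by disjoint union over $\mathcal N$. We seek an amalgam of the indexes with this property: if two closed intervals miss $\mathcal N$, one with ends in $\mathcal M_1$ and one with ends in $\mathcal M_2$, then they are disjoint. Such an amalgam separates gaps, and one-point intervals show that it is strong. Theorem 5 then applies.

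For $TO$, place the new indexes of $\mathcal M_1$ below those of $\mathcal M_2$ in every cut of $\mathcal N$.

In the other cases, suppose there is no such amalgam. Compactness gives conjunctions $\delta_1(\bar x,\bar v)$ and $\delta_2(\bar y,\bar v)$ from the diagrams, where $\bar v$ names members of $\mathcal N$. It also gives finite unions $U(\bar x),V(\bar y)$ of closed intervals missing $\mathcal N$, such that $\delta_1\wedge\delta_2$ entails $U\cap V\ne\emptyset$.

For each value of $\bar v$ in $\mathcal S$, Lemma 6 applies to $\{U(\bar x):\delta_1\}$ and $\{V(\bar y):\delta_2\}$. By Definition 4, the piercing points are given by conditional terms $\bar t(\bar v)$. So the implication
$$\delta_1\wedge\delta_2\ \to\ \bigvee_j t_j(\bar v)\in U(\bar x)\cup V(\bar y)$$
holds universally in $\mathcal S$, and hence in every model of $T$. The triple has some amalgam, since quantifier elimination gives $T$ plain interpolation. There the implication puts an index of $\mathcal N$ in $U\cup V$, a contradiction. ⊣

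The same lemma gives a construction of interpolants.

**Theorem 7.** *Let $T$ be arithmetical. Let $A,B$ be flat and jointly $\mathcal{ARR}(T)$-unsatisfiable, with $m$ common arrays besides $\varepsilon$ and $|I_A|,|I_B|\le n$. They have an interpolant, with conditionals, that has $O(m^2n^4)$ search subterms and depth at most $4n+1$. For $\mathcal{IDL}$, $\mathcal{LIA}$ and $\mathcal{LRA}$, it can be computed, and depth $\Omega(n)$ is necessary in the worst case.*

*Proof.* By Section 4, a quantifier-free formula is satisfiable iff it has a solution in $\mathrm{Fin}(\mathcal S)$. The projection of its solutions onto base variables is definable in $\mathcal S$. We therefore work in $\mathrm{Fin}(\mathcal S)$.

For a finite list $K$ of common index terms, let $K^+$ consist of $K$, $0$, and
$$\mathtt{diff}(c,c'),\qquad\mathtt{prev}(c,c',k),\qquad\mathtt{next}(c,c',k),$$
where $c,c'$ are distinct common arrays and $k\in K$. The *view* $v_K$ lists the common base variables, the terms of $K^+$, and the reads $c(k)$ with $c$ common and $k\in K^+$.

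The *pieces* of a solution $\alpha$ of $A$ are its $A$-points, taken as one-point intervals, and the closed real intervals between consecutive $A$-points. There are at most $2n$ of them. A piece is *free* if it contains no value of $K$. Let $U_K(\alpha)$ be the union of the free pieces. Use the same definitions for $B$.

**Claim.** *If solutions $\alpha$ of $A$ and $\beta$ of $B$ give $v_K$ the same value, then $U_K(\alpha)$ meets $U_K(\beta)$.*

Suppose not. Restrict $\alpha$ and $\beta$ to tables on the values $P$ of $I_A\cup K^+$ and $Q$ of $I_B\cup K^+$. A point of $P\cap Q$ outside $K^+$ would be a free piece of both. So (G1) follows from equality of the views.

For (G2), suppose $h\in P\setminus Q$ is a difference of $c,c'$ under $\alpha$, and $c\sim^B_hc'$. Then $h$ is a free piece of $\alpha$. Let $J$ be the maximal interval around $h$ without $B$-points. Under $\beta$ the arrays agree on $J$, so no difference recorded in the view lies in $J$. Since $0<h<\mathtt{diff}(c,c')$, the closure of $J$ is a piece of $\beta$. It contains $h$, so it is not free, and it contains a value $k\ne h$ of $K$. Under $\alpha$, either $\mathtt{next}(c,c',k)$ is a difference in $(k,h]$, or $\mathtt{prev}(c,c',k)$ is a difference in $[h,k)$. This difference is recorded in the view and lies in $J$, which is impossible.

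By symmetry the tables are compatible. Lemma 1 makes $A\wedge B$ satisfiable, and this contradiction proves the claim.

*The construction.* Fix a value $\bar v$ of $v_K$. By the claim and Lemma 6, some tuple $\bar z$ of $32n^3$ indexes pierces all $U_K(\alpha)$ with view $\bar v$, or all $U_K(\beta)$ with view $\bar v$. This property of $(\bar z,\bar v)$ is definable in $\mathcal S$. Let $\bar t_K(\bar v)$ be conditional terms witnessing it. Put
$$K_0=\emptyset,\qquad K_{r+1}=K_r\cup\bar t_{K_r}(v_{K_r}).$$

Suppose solutions $\alpha,\beta$ agreed on $v_{K_{4n}}$, and hence on all earlier views. Each of the $4n$ steps would hit a previously free piece of $\alpha$ or of $\beta$. No free piece would remain, contrary to the claim.

Let $\chi(\bar v)$ be a quantifier-free formula of $T$ saying that some solution of $A$ gives $v_{K_{4n}}$ the value $\bar v$. Then $\chi(v_{K_{4n}})$ is an interpolant. Its searches all belong to $K_{4n}^+$, and $|K_{4n}|\le128n^4$. Each step increases depth by at most one, which gives the stated bounds. Every step is effective for the three named theories.

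*The lower bound.* Let $A$ say that $c$ results from $2k$ writes on $\varepsilon$. Let $B$ say that $c$ differs from $\bot$ at $2k+1$ distinct indexes. Then $n=2k+O(1)$. Suppose there is an interpolant of depth less than $k$. Removing conditionals and array equations gives one of depth at most $k$.

Take $x_1<\dots<x_{2k+1}$ from the indiscernible family in the proof of Theorem 4. Let $c$ be $e$ on exactly these indexes, and compare this assignment with the one in which $x_{k+1}$ is erased. The interpolant must distinguish the two.

For $r\le k$, let $\mathcal J_r$ be generated by $e$, the $r$ lowest $x_j$ and the $r$ highest $x_j$. By indiscernibility, $\mathcal J_r$ misses $W_r=[x_{r+1},x_{2k+1-r}]$. We show by induction that base terms of depth at most $r$ have the same value under both assignments, and that it lies in $\mathcal J_r$. Reads at such values avoid $x_{k+1}$. For $r<k$, array terms of depth at most $r$ coincide on $W_r$ with $c$ or with $\varepsilon$. A search on them from outside $W_r$ cannot end in its interior, so its value is the same under both assignments and lies in $\mathcal J_{r+1}$. Hence the interpolant does not distinguish the assignments, a contradiction. ⊣

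## 11 Conclusions and further work

For arrays with maxdiff over a universal base theory, we have given necessary and sufficient conditions for plain and for general interpolation. For strongly amalgamable base theories with infinitely many positive indexes and at least two elements in some model, the worst-case number and depth of diff terms are now known exactly. They do not depend on the base theory. Interpolation survives the addition of ranges exactly when amalgams can separate gaps, as they can for linear orders and linear arithmetic.

Our quantitative results concern plain interpolation, and they count searches rather than total size. The arithmetic part of the interpolant in Theorem 7 comes from quantifier elimination and may be large. The depth in that theorem is optimal up to a constant factor, but we have not determined the optimal number of searches. We also leave open whether ranges admit a reduction with a single call to the base interpolation procedure, as in Theorem 3.

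## References

1. N. Alon. Piercing $d$-intervals. *Discrete Comput. Geom.*, 19(3):333–334, 1998.
2. P. D. Bacsich. Amalgamation properties and interpolation theorems for equational theories. *Algebra Universalis*, 5:45–55, 1975.
3. A. R. Bradley, Z. Manna, and H. B. Sipma. What's decidable about arrays? In *Proc. of VMCAI*, LNCS 3855, pages 427–442, 2006.
4. R. Bruttomesso, S. Ghilardi, and S. Ranise. Quantifier-free interpolation of a theory of arrays. *Log. Methods Comput. Sci.*, 8(2), 2012.
5. R. Bruttomesso, S. Ghilardi, and S. Ranise. Quantifier-free interpolation in combinations of equality interpolating theories. *ACM Trans. Comput. Log.*, 15(1):5:1–5:34, 2014.
6. J. Christ and J. Hoenicke. Weakly equivalent arrays. arXiv:1405.6939, 2014.
7. S. Ghilardi, A. Gianola, and D. Kapur. Interpolation and amalgamation for arrays with MaxDiff. In *Proc. of FoSSaCS*, 2021. Extended version: arXiv:2010.07082.
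8. S. Ghilardi, A. Gianola, D. Kapur, and C. Naso. General interpolation and strong amalgamation for contiguous arrays. arXiv:2204.11771, 2022. See also their Interpolation results for arrays with length and MaxDiff, *ACM Trans. Comput. Log.*, 24(4), 2023.
9. J. Hoenicke and T. Schindler. Efficient interpolation for the theory of arrays. In *Proc. of IJCAR*, LNCS 10900, pages 549–565, 2018.
10. J. Hoenicke and T. Schindler. Interpolation and the array property fragment. arXiv:1904.11381, 2019.
11. D. Kapur, R. Majumdar, and C. G. Zarba. Interpolation for data structures. In *Proc. of SIGSOFT-FSE*, pages 105–116, 2006.
12. K. L. McMillan. Lazy abstraction with interpolants. In *Proc. of CAV*, LNCS 4144, pages 123–136, 2006.
13. D. R. Morrison. PATRICIA: Practical algorithm to retrieve information coded in alphanumeric. *J. ACM*, 15(4):514–534, 1968.
14. R. Raya and C. Ringeissen. Towards quantifier-free interpolation in array languages with unbounded data specifications. arXiv:2607.05126, 2026.
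15. N. Totla and T. Wies. Complete instantiation-based interpolation. *J. Autom. Reasoning*, 57(1):37–65, 2016.
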